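\documentclass[english]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\mx}[1]{\Vert #1\Vert_{\infty}}

\begin{document}

\title{Scheduling Few Types of Unrelated Machines\\ with One Dynamic Program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bonifaci and Wiese gave polynomial time approximation schemes (PTASs) for two problems on unrelated machines of a constant number of types: minimizing the makespan of jobs with a constant number of dimensions, and minimizing the $L_p$-norm of the loads. Their proofs, like the later ones, round solutions of linear, convex or mixed integer programs. We give a short, self-contained proof of both theorems that uses no such program. The makespan scheme consists of one rounding formula, one dynamic program and a greedy assignment. It handles assignment costs at no extra effort, and the $L_p$-norm scheme then follows from it by a direct reduction.
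\end{abstract}

\section{Introduction}

On \emph{unrelated machines}, the size of a job depends arbitrarily on the machine that runs it. For this model, a makespan within a factor $2$ of the optimum can be found in polynomial time, while every factor below $3/2$ is NP-hard to achieve~\cite{LST}. The picture changes if the machines come in a constant number $K$ of \emph{types}, with identical machines within each type, as in a cluster of CPUs and GPUs. For this setting, Bonifaci and Wiese~\cite{BW} proved two theorems. There is a PTAS for the makespan of $D$-dimensional jobs for every constant $D$, and there is a PTAS for the $L_p$-norm of the loads of one-dimensional jobs for every constant $p>1$.

The obstacle they identify is that a job may be large on one type and small on another, so the large jobs cannot be placed in advance. They overcome it by iterative rounding of a linear program, during which pairs of jobs are merged into artificial jobs that must later be taken apart. For the $L_p$-norm they add a convex program, several further guessing steps and an extended rounding procedure. In this paper we prove both theorems, in the same generality, by elementary means.

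\paragraph{Related work.}
For identical machines, PTASs are due to Hochbaum and Shmoys~\cite{HS87} for the makespan, to Alon et al.~\cite{AAWY} for the $L_p$-norm, and to Chekuri and Khanna~\cite{CK} for the makespan in constant dimension. For a constant number of unrelated machines, Horowitz and Sahni~\cite{HS76} approximate the makespan by a dynamic program over rounded loads.

For $K$ types, the work closest to ours is the PTAS of Gehrke, Jansen, Kraft and Schikowski~\cite{GJKS}. It also distributes the jobs among the types by dynamic programming, but it treats only the one-dimensional makespan. Jansen and Maack~\cite{JM} obtained an efficient PTAS (EPTAS) for the makespan, including the multidimensional case. They solve a mixed integer linear program with the algorithm of Lenstra and Kannan and round its solution using flow integrality. Kones and Levin~\cite{KL} gave an EPTAS for a general model that contains the $L_p$-norm problem, again by solving and rounding a mixed integer linear program. Nguyen and Rothe~\cite{NR} gave bicriteria schemes for $K$ types with assignment costs.

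\paragraph{Our contribution.}
We write every job, on every type, as an \emph{amount} of one of constantly many \emph{shapes}. A single formula does this for large and small jobs alike. Each job then chooses a type, which creates demand for one shape, and each machine chooses a pattern, which creates supply. One dynamic program finds choices under which supply covers demand, and a greedy rule turns them into a schedule. A job that is large on one type and small on another needs no special treatment, since the dynamic program simply tries every type for it.

The dynamic program can keep the cheapest way of reaching each state, so it also minimizes assignment costs. This makes a second algorithm for the $L_p$-norm unnecessary. After one guessing step, that problem is a one-dimensional makespan problem with costs on a larger, but still constant, number of types.

Several ingredients are known. Target makespans and patterns go back to~\cite{HS87}, and the dynamic program is in the style of~\cite{HS76,GJKS}; for $D=1$ and without costs, Section~\ref{sec:makespan} is a variant of the approach of~\cite{GJKS}. Small vectors are grouped by direction in~\cite{ET,BOVZ}, and Hwang~\cite{Hwang} uses a similar split into a scalar and a rounded vector for a constant number of machines. The form of the guarantee in Lemma~\ref{lem:main} is that of Shmoys and Tardos~\cite{ST}. Lemma~\ref{lem:two} is a version of the exchange arguments in~\cite{AAWY,BW}. What we add is a way of combining these ideas that proves both theorems at once. No result from the literature is used in the proofs. The gain is in simplicity and not in speed: unlike in~\cite{JM,KL}, the exponent of our running time depends on $\eps$.

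\section{Problem Definitions}

We are given a set $J$ of $n\ge1$ jobs and a set $M$ of $m$ machines. The machines are partitioned into sets $M_1,\dots,M_K$, where $M_\ell$ contains the machines of type $\ell$. A \emph{schedule} partitions $J$ into sets $J_i$, one for each $i\in M$. Inequalities and ceilings of vectors are taken coordinatewise, and $\one$ is the all-ones vector. Throughout, $D$, $K$ and $\eps$ are constants, and without loss of generality $\eps$ is rational and $0<\eps<1$.

\paragraph{Makespan minimization of $D$-dimensional jobs.}
On type $\ell$, job $j$ has a \emph{size} $c_{\ell,j}$, which is a vector of $D$ positive integers. The \emph{load} of a machine $i\in M_\ell$ is $g_i=\sum_{j\in J_i}c_{\ell,j}$. We want to minimize the \emph{makespan} $\max_{i\in M}\mx{g_i}$. We write $C$ for the sum of all entries of all sizes, which bounds the makespan of every schedule.

\paragraph{$L_p$-norm minimization of one-dimensional jobs.}
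Here $D=1$, a constant $p>1$ is fixed, and we want to minimize $\Vert g\Vert_p=(\sum_{i\in M}g_i^p)^{1/p}$.

\paragraph{Assignment costs.}
As a tool, we use a variant of the first problem in which the sizes have positive rational entries, and running job $j$ on type $\ell$ incurs a rational \emph{cost} $w_{\ell,j}\ge0$. The cost of a schedule is the sum of these costs over all jobs.

\section{Makespan Minimization of Multidimensional Jobs}
\label{sec:makespan}

Suppose that we are given an instance with costs and a target makespan $T>0$. We define a relaxation of a schedule, called a plan, and prove three facts. Every schedule of makespan at most $T$ gives a plan, every plan gives a schedule of makespan at most $(1+\eps)T$, and a cheapest plan can be found in polynomial time.

Let $k:=\ceil{(D+3)/\eps}$ and $\Delta:=k^{D+1}$, and scale all sizes so that $T=k\Delta$. The \emph{shapes} are the vectors in $Q:=\{1,\dots,T\}^D$, and the \emph{small} shapes are those in $S:=\{1,\dots,k\}^D$. Both sets have constant size. We chose $\Delta$ so that
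\begin{equation}
\label{eq:small}
\sum_{q\in S}q\;\le\;k^D\cdot k\one\;=\;\Delta\one .
\end{equation}
Hence a machine can afford one extra unit of every small shape.

We say that job $j$ \emph{fits} type $\ell$ if $c_{\ell,j}\le T\one$. In this case we define its \emph{amount} and its \emph{shape} on type $\ell$ by
\[
a_{\ell,j}:=\min\Bigl\{1,\ \frac1n\ceil{\frac{n\mx{c_{\ell,j}}}{k}}\Bigr\},
\qquad
q_{\ell,j}:=\ceil{\frac{c_{\ell,j}}{a_{\ell,j}}} .
\]
Thus a large job is one unit of its rounded size, and a small job is a fraction of a unit of its rounded direction.

\begin{proposition}
\label{prop:round}
Let job $j$ fit type $\ell$, and write $c,a,q$ for $c_{\ell,j},a_{\ell,j},q_{\ell,j}$. Then
\begin{enumerate}
\item[(i)] $a\in\{\frac1n,\frac2n,\dots,1\}$ and $a\le\mx{c}/k+1/n$;
\item[(ii)] $c\le aq\le c+a\one$;
\item[(iii)] $q\in Q$, and if $q\notin S$ then $a=1$.
\end{enumerate}
\end{proposition}
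\begin{proof}
Claims (i) and (ii) follow from $x\le\ceil{x}\le x+1$ and the positivity of~$c$. For (iii), note that the entries of $q$ are positive integers. If $a=1$, then $q=\ceil{c}\le T\one$. If $a<1$, then $a\ge\mx{c}/k$, so $c/a\le k\one$ and $q\in S\subseteq Q$. \qed
\end{proof}

Let $B:=T+(D+2)\Delta$. A \emph{pattern} is a vector $\pi=(\pi_q)_{q\in Q}$ of nonnegative integers with $\sum_{q\in Q}\pi_q\,q\le B\one$. Its entries are at most $B$, so the number of patterns is constant. A \emph{plan} chooses for each job $j$ a type $\ell(j)$ that it fits, and for each machine $i$ a pattern $\pi^i$, such that supply covers demand:
\begin{equation}
\label{eq:plan}
\sum_{j\,:\,\ell(j)=\ell,\ q_{\ell,j}=q}a_{\ell,j}\;\le\;\sum_{i\in M_\ell}\pi^i_q
\qquad\text{for all types $\ell$ and all $q\in Q$.}
\end{equation}
The cost of the plan is $\sum_{j\in J}w_{\ell(j),j}$.

\begin{lemma}
\label{lem:toplan}
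For every schedule of makespan at most $T$ there is a plan of the same cost.
\end{lemma}
\begin{proof}
Let each job choose the type of its machine, which it fits. For a machine $i\in M_\ell$, let $\pi^i_q$ be the total amount of the jobs of shape $q$ in $J_i$, rounded up to an integer. Then~\eqref{eq:plan} holds and the cost is unchanged. It remains to check that $\pi^i$ is a pattern.

The sum $\sum_{j\in J_i}\mx{c_{\ell,j}}$ is at most the sum of the $D$ entries of the load $g_i$, and hence at most $DT$. So Proposition~\ref{prop:round}(i) gives
\[
\sum_{j\in J_i}a_{\ell,j}\le DT/k+1\le(D+1)\Delta .
\]
By Proposition~\ref{prop:round}(iii), rounding up had no effect for $q\notin S$. Using Proposition~\ref{prop:round}(ii) and~\eqref{eq:small}, we obtain
\[
\sum_{q\in Q}\pi^i_q\,q
\;\le\;\sum_{j\in J_i}a_{\ell,j}\,q_{\ell,j}+\sum_{q\in S}q
\;\le\;g_i+(D+1)\Delta\one+\Delta\one\;\le\;B\one ,
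\]
as required. \qed
\end{proof}

\begin{lemma}
\label{lem:toschedule}
From a plan one can compute in polynomial time a schedule of the same cost and of makespan at most $(1+\eps)T$.
\end{lemma}
\begin{proof}
Treat each type $\ell$ and each shape $q$ separately. List the jobs that chose type $\ell$ and have shape $q$ on it, and go through the machines of $M_\ell$ in any order. Machine $i$ takes jobs off the list as long as the list is nonempty and the total amount it has taken is less than $\pi^i_q$. If a job were left over, every machine $i\in M_\ell$ would have taken an amount of at least $\pi^i_q$, contradicting~\eqref{eq:plan}. So every job runs on the type it chose, and the cost is that of the plan.

Amounts are at most $1$, so machine $i$ takes an amount of at most $\pi^i_q+1$ of shape $q$. If $q\notin S$, all amounts equal $1$, and it takes at most $\pi^i_q$. By Proposition~\ref{prop:round}(ii) and~\eqref{eq:small}, the load of $i\in M_\ell$ satisfies
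\[
g_i\;\le\;\sum_{j\in J_i}a_{\ell,j}\,q_{\ell,j}
\;\le\;\sum_{q\in Q}\pi^i_q\,q+\sum_{q\in S}q\;\le\;(B+\Delta)\one .
\]
Finally, $B+\Delta=(1+(D+3)/k)\,T\le(1+\eps)T$. \qed
\end{proof}

\begin{lemma}
\label{lem:dp}
In polynomial time one can find a cheapest plan or determine that there is no plan.
\end{lemma}
\begin{proof}
Let the $n$ jobs and the $m$ machines make their choices one after another, in a fixed order. Each has a constant number of options. The \emph{balance} of a sequence of choices is the vector with one entry for each pair $(\ell,q)$, namely the left side of~\eqref{eq:plan} minus the right side, counting only the choices made so far. Its $K|Q|$ entries are multiples of $1/n$ in $[-mB,n]$. Hence there are at most $(n^2+nmB+1)^{K|Q|}$ balances, which is a polynomial number.

The change in balance and in cost caused by a choice does not depend on the earlier choices. So among sequences of the same length and balance, it suffices to keep a cheapest one. Starting from the empty sequence, in each of the $n+m$ steps we extend every kept sequence in all possible ways and keep a cheapest one for each resulting balance. The plans are exactly the complete sequences whose balance has no positive entry. We return a cheapest such sequence among those kept, if there is one. \qed
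\end{proof}

We record the combination of the three lemmas for use in the next section.

\begin{lemma}
\label{lem:main}
Let $D$, $K$ and $\eps$ be constants. There is a polynomial time algorithm that, given an instance with costs and a rational $T>0$, either correctly reports that no schedule has makespan at most $T$, or returns a schedule of makespan at most $(1+\eps)T$ that costs no more than any schedule of makespan at most $T$.
\end{lemma}
\begin{proof}
Run the algorithm of Lemma~\ref{lem:dp}. If there is no plan, then by Lemma~\ref{lem:toplan} no schedule has makespan at most $T$. Otherwise apply Lemma~\ref{lem:toschedule} to the cheapest plan; the bound on the cost follows from Lemma~\ref{lem:toplan}. \qed
\end{proof}

Now take integer sizes and set all costs to zero. The algorithm returns a schedule for the target $T=C$, and no schedule has makespan $0$. Binary search therefore finds, with $O(\log C)$ calls, an integer $T$ such that we hold a schedule of makespan at most $(1+\eps)T$ and know that the optimum exceeds $T-1$. The optimum is an integer, so it is at least $T$. This proves the first theorem of~\cite{BW}.

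\begin{theorem}
For all constants $D,K\in\mathbb{N}$ and $\eps>0$, the minimum makespan of $D$-dimensional jobs on unrelated machines of at most $K$ types can be approximated within a factor $1+\eps$ in polynomial time.
\end{theorem}

\section{$L_p$-norm Minimization}
\label{sec:lp}

We reduce this problem to Lemma~\ref{lem:main}. The contribution of a machine with one job is an assignment cost. The other machines have only a constant number of different rounded loads, which we guess and use as capacities.

Fix an optimal schedule, and let $g^*$ be its load vector. Call a machine \emph{shared} if it has at least two jobs in this schedule.

\begin{lemma}
\label{lem:two}
If machine $i$ is shared and machine $i'$ has the same type, then $g^*_i\le2g^*_{i'}$.
\end{lemma}
\begin{proof}
Suppose that $g^*_i>2g^*_{i'}$, and let $c$ be the size of a smallest job on $i$. Then $0<c\le g^*_i/2$, so $g^*_{i'}<g^*_i-c$. The function $x\mapsto(x+c)^p-x^p$ is strictly increasing for $x\ge0$, and therefore
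\[
(g^*_{i'}+c)^p-(g^*_{i'})^p\;<\;(g^*_i)^p-(g^*_i-c)^p .
\]
So moving this job from $i$ to $i'$ decreases the objective, a contradiction. \qed
\end{proof}

For a shared machine $i$, let its \emph{capacity} $u_i$ be $g^*_i$ rounded up to an integer power of $1+\eps$. By Lemma~\ref{lem:two}, the capacities within one type lie among $r:=\lceil\log_{1+\eps}2\rceil+1$ consecutive powers of $1+\eps$. For each type we guess the first of these powers and, for each of the $r$ powers, the number of shared machines with that capacity. Since $1\le g^*_i\le C$ for shared machines, there are at most
\[
\bigl((\lceil\log_{1+\eps}C\rceil+1)\,(m+1)^r\bigr)^K
\]
guesses, which is polynomial in the input size. Machines of the same type are interchangeable, so we may assume that a guess specifies which machines are shared and what their capacities are.

For each guess we build a one-dimensional instance with costs, on the same jobs and machines. For a machine $i\in M_\ell$ and a job $j$:
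\begin{itemize}
\item if $i$ is guessed to be shared, then $j$ has size $c_{\ell,j}/u_i$ and cost $0$ on $i$;
\item otherwise, $j$ has size $1$ and cost $(c_{\ell,j})^p$ on $i$.
\end{itemize}
This instance has at most $K(r+1)$ types, so we can apply Lemma~\ref{lem:main} to it with target $T=1$. Among the schedules obtained for all guesses, we output one of least $L_p$-norm in the original instance. (If $p$ is not an integer, we use rational approximations of the $p$-th powers; see Appendix~\ref{sec:appendix}.)

\begin{lemma}
\label{lem:lp}
For the correct guess, Lemma~\ref{lem:main} returns a schedule whose loads $g$ in the original instance satisfy $\Vert g\Vert_p\le(1+\eps)^2\Vert g^*\Vert_p$.
\end{lemma}
\begin{proof}
Let $N$ be the set of machines that are not shared. In the new instance, the optimal schedule has makespan at most $1$ and cost $\sum_{i\in N}(g^*_i)^p$. Hence Lemma~\ref{lem:main} returns a schedule of at most this cost and of makespan at most $1+\eps<2$. In this schedule every machine of $N$ has at most one job, so its cost equals $\sum_{i\in N}g_i^p$. Thus
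\[
\sum_{i\in N}g_i^p\le\sum_{i\in N}(g^*_i)^p .
\]
For every shared machine $i$, the bound on the makespan gives $g_i\le(1+\eps)u_i\le(1+\eps)^2g^*_i$. Summing $p$-th powers over all machines proves the claim. \qed
\end{proof}

Running the algorithm with $\eps/7$ in place of $\eps$ gives the second theorem of~\cite{BW}.

\begin{theorem}
For all constants $K\in\mathbb{N}$, $p>1$ and $\eps>0$, the minimum $L_p$-norm of the load vector on unrelated machines of at most $K$ types can be approximated within a factor $1+\eps$ in polynomial time.
\end{theorem}

\appendix

\section{Appendix}
\label{sec:appendix}

If $p$ is not an integer, the $p$-th powers in Section~\ref{sec:lp} may be irrational. We make the usual assumption, implicit also in~\cite{BW}, that the objective can be evaluated approximately: for an integer $x\ge0$ we can compute in polynomial time a rational $\varphi(x)$ with $x^p\le\varphi(x)\le(1+\eps)x^p$. For rational $p$, one can take $\varphi(x)=\eps\ceil{x^p/\eps}$, found by binary search.

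We use $\varphi(c_{\ell,j})$ as the cost in place of $(c_{\ell,j})^p$. The displayed inequality in the proof of Lemma~\ref{lem:lp} then becomes
\[
\sum_{i\in N}g_i^p\;\le\;\sum_{i\in N}\varphi(g_i)\;\le\;\sum_{i\in N}\varphi(g^*_i)\;\le\;(1+\eps)\sum_{i\in N}(g^*_i)^p .
\]
Since $1+\eps\le(1+\eps)^{2p}$, the lemma holds as stated. We compare the schedules of different guesses by $\sum_{i\in M}\varphi(g_i)$, which loses a factor of at most $1+\eps$. The overall ratio is therefore at most $(1+\eps)^3\le1+7\eps$, so the final replacement of $\eps$ by $\eps/7$ covers this case as well.

\end{document}
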